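# The exact mass threshold for Keller–Segel systems with attraction and repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the planar Keller–Segel system of $n$ species with an arbitrary real symmetric interaction matrix, we determine exactly the masses for which every $L^1$ solution is global, including all borderline cases. We also determine the masses for which all solutions obey a universal bound $C/t$. The main tool is a necessary and sufficient condition for the logarithmic Hardy–Littlewood–Sobolev (HLS) inequality for systems, with no sign or definiteness assumption on the matrix.

## 1. Problem and results

Let $A=(a_{ij})$ be a real symmetric $n\times n$ matrix and let $\tau_i>0$. Consider on $\mathbb R^2$

$$
\tau_i\partial_t\rho_i=\Delta\rho_i-\nabla\cdot(\rho_i b_i),\qquad b_i=\sum_j a_{ij}\nabla K*\rho_j,\qquad \nabla K(x)=-\frac{x}{2\pi|x|^2}. \tag{1.1}
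$$

Positive entries of $A$ describe attraction and negative entries repulsion. The masses $\beta_i=\int\rho_i>0$ are conserved. The problem is to find the analogue of the $8\pi$ threshold: **for which $\beta$ are all solutions global?** The source paper [KW1] treats self-similar profiles for $a_{ij}\ge0$ and does not consider this question.

For $m\in[0,\infty)^n$ put

$$
|m|=\sum_i m_i,\qquad q(m)=\frac1{4\pi}\sum_{i,j}a_{ij}m_im_j,\qquad \Lambda(m)=d|m|-q(m).
$$

Here $d$ is the dimension, so $d=2$ for (1.1). Vectors are ordered componentwise, and $[0,\beta]=\prod_i[0,\beta_i]$. For $J\subseteq\{1,\dots,n\}$, let $\Lambda_J=\Lambda(\beta\mathbf 1_J)$ be the value at the corresponding vertex of this box.

### Best previous results

The literature is quoted from memory, and the claims of novelty are to the best of my knowledge.

*The evolution problem.*

- For one species with $a_{11}=1$, solutions are global exactly when $\beta\le8\pi$. See [BDP, BCM] under moment and entropy assumptions, and Wei [We] for all $L^1$ data.
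- Thresholds are known for particular two-species models, notably by Conca, Espejo and Vilches [CEV].
- For $a_{ij}\ge0$ and data with finite entropy and second moment, Karmakar and Wolansky [KW2] proved global existence when $\Lambda_J>0$ for all $J\neq\emptyset$. They later treated the critical case in which only the full set has $\Lambda_J=0$.
- For mixed signs, He and Tadmor [HT] proved global existence and decay under a strict subcriticality condition on the entrywise positive part $A^+$. This discards the repulsion. The virial identity gives blow-up when $\Lambda(\beta)<0$, and a gap remains between these conditions.

*The inequality.*

- The scalar logarithmic HLS inequality is due to Carlen–Loss and Beckner.
- After [CSW], Shafrir and Wolansky [SW] found the sharp condition for $a_{ij}\ge0$ and for certain block sign patterns.
- In the dual Moser–Trudinger form, Jost and Wang [JW] treated the Toda system. Battaglia [Ba] treated positive definite $A$ in the strictly subcritical case, and at the endpoint when $a_{ij}\le0$ for $i\ne j$.

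The case of a general symmetric matrix remained open for both problems.

### New results

**Theorem 1.** Let $A$ be any real symmetric matrix and let $\beta\in(0,\infty)^n$.

**(a)** Every nonnegative $L^1$ datum with masses $\beta$ generates a global solution of (1.1) if and only if
$$\Lambda\ge0\quad\text{on }[0,\beta].$$
If this fails, there are $C_c^\infty$ data with masses $\beta$ that blow up in arbitrarily short time.

**(b)** All solutions with masses $\beta$ are global and satisfy $\|\rho_i(t)\|_\infty\le C/t$ for all $t>0$, with $C$ independent of the datum, if and only if
$$\Lambda>0\quad\text{on }[0,\beta]\setminus\{0\}.$$

Call $\beta$ **admissible** if $\Lambda\ge0$ on $[0,\beta]$ and $\Lambda$ does not vanish identically on any segment in $[0,\beta]$ with distinct endpoints $m\le m'$. Given a reference measure $\sigma$, define

$$
\Psi(\rho)=\sum_i\int\rho_i\ln\rho_i\,d\sigma+\frac1{4\pi}\sum_{i,j}a_{ij}\iint\rho_i(x)\ln|x-y|\,\rho_j(y)\,d\sigma(x)\,d\sigma(y)
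$$

on densities $\rho_i\geq0$ of mass $\beta_i$ with $\int\rho_i\big(|\ln\rho_i|+\ln(1+|x|)\big)d\sigma<\infty$.

**Theorem 2.** Let $A$ be any real symmetric matrix.

**(i)** Let $\sigma$ have compact support $X\subset\mathbb R^N$, with $\sigma(B(x,r))\asymp r^d$ for $x\in X$ and $0<r\le1$, where $d>0$. Then $\Psi$ is bounded below if and only if $\beta$ is admissible.

**(ii)** For Lebesgue measure on $\mathbb R^d$ and any $v_i\in\mathbb R^d$, the confined energy $\Psi+\frac12\sum_i\int|x-v_i|^2\rho_i$ is bounded below if and only if $\beta$ is admissible.

**(iii)** For Lebesgue measure on $\mathbb R^d$, $\Psi$ is bounded below if and only if $\beta$ is admissible and $\Lambda(\beta)=0$.

Part (i) covers compact connected Riemannian manifolds, because a smooth embedding changes the logarithm of the distance by a bounded amount.

**Corollary 3.** Let $A$ be positive definite and let $\Sigma$ be a closed connected surface. The functional
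$$
\mathcal J(u)=\frac12\sum_{i,j}a_{ij}\int_\Sigma\nabla u_i\cdot\nabla u_j-\sum_i\beta_i\ln\int_\Sigma e^{\sum_ja_{ij}u_j}
$$
is bounded below on mean-zero $u\in H^1(\Sigma)^n$ if and only if $\Lambda_J\ge0$ for all $J$.

If all $a_{ii}\ge0$, then $\Lambda$ is concave in each variable, so the condition in Theorem 1(a) reduces to $\Lambda_J\ge0$ for all $J$. Even for nonnegative matrices, Theorem 1 goes beyond [KW2]: it allows critical proper subfamilies and needs no moment or entropy assumption.

Two examples show what happens with mixed signs.

- Let $A=\begin{pmatrix}0&1&1\\1&0&-1\\1&-1&0\end{pmatrix}$ and $\beta=(s,s,s)$. Subcriticality for $A^+$ requires $s<6\pi$, while virial blow-up requires $s>12\pi$. The exact condition for global existence is $s\le8\pi$.
- Let $A=\begin{pmatrix}0&1\\1&-1\end{pmatrix}$ and $\beta_2\ge2\beta_1$. Then $\Lambda_J>0$ for every $J\ne\emptyset$. Yet minimizing $\Lambda$ in $m_2$ shows that blow-up is possible exactly when $\beta_1>(8+4\sqrt3)\pi$. So the classical subset conditions are not the right ones in general.

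### The idea taken from the source

The analysis of critical mass in [KW1] has two steps. Following [CSW, SW], the free energy of radial densities is written as an integral over logarithmic scales, involving $\Lambda$ of the mass vector at each scale. Then compactness is shown to fail only by concentration of a zero of $\Lambda$. This forces entire populations into one point, so an obstruction to total collapse restores compactness. In [KW1] the obstruction is the separation of the drift centres.

We follow the same plan with two changes. Radial rearrangement fails for mixed signs, so we decompose over randomly shifted dyadic cubes. The error is bounded on both sides, which makes the signs irrelevant. Our obstruction to total collapse is dynamical: up to any finite time, diffusion keeps some mass of every species in two distant balls.

I also borrow several standard devices:

- averaging over dyadic grids (Garnett–Jones, Nazarov–Treil–Volberg);
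- symmetrization, small-mass regularity and local virial identities (Senba–Suzuki, Nagai);
- the modified entropy $(1+\rho)\ln(1+\rho)$ and exterior estimates (Nagai, Nagai–Ogawa);
- Moser's logarithmic test function and the Jäger–Luckhaus truncation.

## 2. A localized logarithmic HLS inequality

In this section $\sigma$ is a Borel measure on $\mathbb R^N$ with $\sigma(B(x,r))\le C_\sigma r^d$ for all $x,r$. Write

$$
f=\sum_i\rho_i,\qquad \mu=f\sigma,\qquad m(U)=\Big(\int_U\rho_i\,d\sigma\Big)_{i=1}^n,\qquad \ell(z)=\ln^+\frac1{|z|},
$$

$$
S=\int f\ln^+f\,d\sigma,\qquad W=\frac1{4\pi}\sum_{i,j}a_{ij}\iint\ell(x-y)\rho_i(x)\rho_j(y)\,d\sigma\,d\sigma .
$$

Suppose $\mu(\mathbb R^N)\le M$. Apply $st\le s\ln^+s+e^t-1$, valid for $s,t\ge0$, with $s=f(y)$ and $t=\frac d2\ell(x-y)$. This gives

$$
\iint\ell(x-y)\,d\mu\,d\mu\le C(1+S). \tag{2.1}
$$

By convexity of $s\ln^+s$,

$$
S-M\ln n\le\sum_i\int\rho_i\ln^+\rho_i\,d\sigma\le S. \tag{2.2}
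$$

**Proposition 4.** Let $\gamma\in(0,\infty)^n$ be admissible and let $M,r>0$. There is $C$ such that
$$W\le S+C$$
whenever $S<\infty$, $\mu(\mathbb R^N)\le M$, and $m(B(x,r))\le\gamma$ for every $x$.

We may assume $M\ge|\gamma|$. Put $h(s)=s\ln(eM/s)$, which increases from $0$ to $M$ on $[0,M]$. We first prove a finite-dimensional lemma.

**Lemma 5.** Let $\gamma\ge m^0\ge\dots\ge m^L\ge0$. Put $s_k=|m^{k-1}-m^k|$ and $\Theta=\sum_{k=0}^L\Lambda(m^k)$. Then
$$\sum_{k=1}^Lh(s_k)\le C(1+\Theta)^{1/2},$$
with $C$ independent of $L$ and of the sequence.

*Proof.* Let $Z$ be the zero set of $\Lambda$ in $[0,\gamma]$. The box is the union of $3^n$ relatively open faces $\Gamma$. Put $Z_\Gamma=Z\cap\Gamma$.

If $z,z'\in Z_\Gamma$, the quadratic $t\mapsto\Lambda(z+t(z'-z))$ is nonnegative near $[0,1]$ and vanishes at $0$ and $1$. It therefore vanishes identically, so $Z_\Gamma$ is convex.

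For nonempty $Z_\Gamma$, let $V_\Gamma$ be the direction space of its affine hull. The set $Z_\Gamma$ contains a segment in each direction of $V_\Gamma$. By admissibility, $V_\Gamma$ contains no nonzero vector $v\ge0$. Compactness of the unit simplex then gives

$$
|v|\le C\operatorname{dist}(v,V_\Gamma)\qquad\text{for all }v\ge0. \tag{2.3}
$$

We use the Łojasiewicz inequality [BCR, §2.6]: if $g_1,g_2$ are continuous semialgebraic functions on a compact semialgebraic set and $g_1^{-1}(0)\subseteq g_2^{-1}(0)$, then $|g_2|\le C|g_1|^\kappa$ for some $\kappa>0$. Thus
$$\operatorname{dist}(m,Z)\le C\Lambda(m)^\kappa\quad\text{on }[0,\gamma],$$
and we may take $\kappa\le\frac12$.

Fix $\varepsilon>0$. To each $k$ with $\Lambda(m^k)\le\varepsilon$, assign a face $\Gamma$ with $\operatorname{dist}(m^k,Z_\Gamma)\le C\varepsilon^\kappa$. Let $k_\Gamma$ and $l_\Gamma$ be the first and last indices assigned to $\Gamma$. By (2.3),
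$$
\sum_{k_\Gamma<k\le l_\Gamma}s_k=|m^{k_\Gamma}-m^{l_\Gamma}|\le C\varepsilon^\kappa .
$$
An index outside all the intervals $(k_\Gamma,l_\Gamma]$ either equals some $k_\Gamma$ or has $\Lambda(m^k)>\varepsilon$. There are at most $3^n+\Theta/\varepsilon$ such indices.

Let $s_1^*\ge s_2^*\ge\cdots$ be the decreasing rearrangement of $(s_k)$. For an integer $p\ge2\cdot3^n$, the choice $\varepsilon=2(1+\Theta)/p$ gives
$$
\sum_{j>p}s_j^*\le C(1+\Theta)^\kappa p^{-\kappa}.
$$
After enlarging $C$, this holds for all $p\ge1$. Since $\ln j\le\sum_{p<j}1/p$, we obtain $\sum_js_j^*\ln j\le C(1+\Theta)^\kappa$.

Finally, $s\ln(1/s)\le2s\ln j+j^{-2}$ for all $s\geq 0$. Apply this to $s=s_j^*$ and sum over $j$. ∎

*Proof of Proposition 4.*

**Step 1: decomposition into scales.** Let $r_0=r/(2\sqrt N)$ and choose $\omega$ uniformly in $[0,r_0)^N$. The cubes of generation $k\ge0$ are
$$\omega+r_02^{-k}\big(z+[0,1)^N\big),\qquad z\in\mathbb Z^N.$$
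Each such cube $Q$ satisfies $m(Q)\le\gamma$ and $\sigma(Q)\le C2^{-kd}$.

Two points with difference $z$ lie in the same cube of generation $k$ with probability
$$p_k(z)=\prod_{l=1}^N(1-2^k|z_l|/r_0)_+.$$
This vanishes if $2^k|z|_\infty\ge r_0$. Otherwise $0\le1-p_k(z)\le N2^k|z|_\infty/r_0$. Summing a geometric series gives $\ln2\sum_kp_k(z)=\ell(z)+O(1)$, uniformly in $z\neq0$. By (2.1) and Fubini's theorem,

$$
W=\ln2\;\mathbb E\sum_Qq(m(Q))+O(1). \tag{2.4}
$$

It suffices to bound this sum for a fixed grid, uniformly in $\omega$.

**Step 2: cubes of small mass.** Let $P$ have generation $k$ and mass $s=\mu(P)>0$. Let $\nu(x,y)$ count the cubes $Q\subseteq P$ containing both $x$ and $y$. For $x\in P$,
$$
\int_P2^{d\nu(x,y)/2}d\sigma(y)\le C\sum_{j\ge0}2^{d(j+1)/2}\,2^{-(k+j)d}\le C2^{-kd}.
$$
Jensen's inequality gives
$$\int_P\varphi\,d\mu\le\int_Pf\ln(f/s)\,d\sigma+s\ln\int_Pe^\varphi d\sigma.$$
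Take $\varphi=\frac{d\ln2}2\nu(x,\cdot)$ and integrate over $x\in P$ with respect to $\mu$. With $S_P=\int_Pf\ln^+f\,d\sigma$, we get
$$
\ln2\sum_{Q\subseteq P}\mu(Q)^2\le\frac{2s}dH(P),\qquad H(P):=S_P+h(s)-kds\ln2+C_1s .
$$
In particular $H(P)\ge0$.

Choose $a>0$ with $|q(m)|\le a|m|^2$, and put $\eta=d/(2a)$. Call a cube *light* if its mass is at most $\eta$, and *heavy* otherwise. For light $P$,

$$
\ln2\sum_{Q\subseteq P}|q(m(Q))|\le\frac s\eta H(P)\le H(P). \tag{2.5}
$$

If $P$ is light and of generation $0$, the middle expression is also at most $S_P+Cs$, because $h\le M$.

**Step 3: heavy cubes.** Each generation has at most $M/\eta$ heavy cubes. Late generations have none, since $f\in L^1(\sigma)$. So the family $\mathcal H$ of heavy cubes is finite.

Let $\mathcal P$ be the family of light children of heavy cubes. Together with the light cubes of generation $0$, it partitions $\mathbb R^N$. A cube $P\in\mathcal P$ of generation $k(P)$ has exactly $k(P)$ strict ancestors, all heavy. Hence
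$$\sum_{P\in\mathcal P}k(P)\mu(P)=\sum_{Q\in\mathcal H}\mu(Q).$$
Sum the bounds of Step 2 over the partition and add the terms from heavy cubes. This gives

$$
\ln2\sum_Qq(m(Q))\le S+C-\Theta\ln2+\sum_{P\in\mathcal P}h(\mu(P)),\qquad \Theta:=\sum_{Q\in\mathcal H}\Lambda(m(Q)). \tag{2.6}
$$

Every term of $\Theta$ is nonnegative.

The minimal heavy cubes are disjoint, so there are at most $M/\eta$ of them. Their chains of ancestors $Q_0\supset\dots\supset Q_L$ cover $\mathcal H$. On such a chain, a light child of $Q_{k-1}$ has mass at most $\mu(Q_{k-1})-\mu(Q_k)$. The children of $Q_L$ contribute at most $2^NM$ to the last sum in (2.6). Applying Lemma 5 to $m^k=m(Q_k)$ on each chain yields
$$\sum_{P\in\mathcal P}h(\mu(P))\le C(1+\Theta)^{1/2}.$$
Since $C(1+\Theta)^{1/2}-\Theta\ln2$ is bounded above for $\Theta\ge0$, (2.4) and (2.6) finish the proof. ∎

We will need the following consequence. Suppose $q(m)\le\theta d|m|$ on $[0,\gamma]$ for some $\theta\in(0,1)$. Then $\gamma$ is admissible for the matrix $A/\sqrt\theta$. Under the same hypotheses on $\rho$, it follows that

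$$
W\le\sqrt\theta\,S+C. \tag{2.7}
$$

## 3. Proofs of Theorem 2 and Corollary 3

**Sufficiency in (i).** Since $X$ is bounded and $\sigma$ is finite, (2.2) gives $\Psi=S-W+O(1)$. Apply Proposition 4 with $\gamma=\beta$.

**Necessity in (i).** Fix $x_0\in X$. For a sufficiently small fixed $\lambda>0$, the annuli
$$U_k=\{2\lambda^{k+1}\le|x-x_0|<\lambda^k\},\qquad k\ge0,$$
satisfy $\sigma(U_k)\asymp\lambda^{kd}$.

The average of $\ln|x-y|$ over $U_j\times U_k$ is $\min(j,k)\ln\lambda+O(1)$. For $j<k$ this follows from $\lambda^{j+1}\le|x-y|\le2\lambda^j$. For $j=k$ and $x\in U_k$, use
$$
0\le\int_{U_k}\ln\frac{2\lambda^k}{|x-y|}\,d\sigma(y)\le\int_0^{2\lambda^k}\sigma(B(x,s))\frac{ds}s\le C\lambda^{kd}.
$$

Take vectors $p^0,\dots,p^L\ge0$ with sum $\beta$. Put $\rho=\sum_kp^k\mathbf 1_{U_k}/\sigma(U_k)$ and $m^k=\sum_{j\ge k}p^j$. Then, uniformly in $L$,
$$
\Psi(\rho)=\sum_{k,i}p_i^k\ln p_i^k+\ln(1/\lambda)\sum_{k=1}^L\Lambda(m^k)+O(1).
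$$
There are two ways for admissibility to fail.

- If $\Lambda(m)<0$ for some $m\in[0,\beta]$, take $p^0=\beta-m$, $p^L=m$, and all other $p^k=0$. Then $\Psi=L\ln(1/\lambda)\Lambda(m)+O(1)$.
- If $\Lambda$ vanishes on the segment from $m$ to $m+v$, with $0\ne v\ge0$, take $p^0=\beta-m-v$, $p^L=m$, and all other $p^k=v/(L-1)$. Then $\Psi=-|v|\ln(L-1)+O(1)$.

In both cases $\Psi\to-\infty$ as $L\to\infty$.

**Part (ii).** Necessity follows from (i) on a ball. For sufficiency, use
$$\ln^+|x-y|\le\ln(1+|x|)+\ln(1+|y|),$$
$$\rho_i\ln^+(1/\rho_i)\le(d+1)\rho_i\ln(1+|x|)+(1+|x|)^{-d-1}.$$
These give $\Psi\ge S-W-C-C\int f\ln(1+|x|)$. The confinement absorbs the last term, and Proposition 4 applies.

**Part (iii).** We have $\Psi(\lambda^d\rho(\lambda\,\cdot))=\Psi(\rho)+\Lambda(\beta)\ln\lambda$. Together with (i), this proves necessity.

Conversely, if $\Lambda(\beta)=0$, any compactly supported $\rho$ can be scaled into the unit ball without changing $\Psi$, and (i) applies. For general $\rho$, truncate to $B_R$, renormalize the masses, and let $R\to\infty$ using dominated convergence. ∎

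**Proof of Corollary 3.** Since $a_{ii}>0$, the function $\Lambda$ is strictly concave in each variable. If all $\Lambda_J\ge0$, it is therefore nonnegative on the box and vanishes only at vertices. So admissibility is equivalent to $\Lambda_J\ge0$ for all $J$.

Write $\|u\|_A^2=\sum a_{ij}\int\nabla u_i\cdot\nabla u_j$. For $\rho\in L^2$, let $u^\rho$ be the vector of mean-zero Green potentials. The Green function is $-\frac1{2\pi}\ln\operatorname{dist}(x,y)+O(1)$, so
$$\Psi(\rho)=\sum_i\int\rho_i\ln\rho_i-\tfrac12\|u^\rho\|_A^2+O(1).$$
For $w\in H^1$, Jensen's inequality gives
$$-\beta_i\ln\int e^{w}=\min_{\rho_i}\int\rho_i(\ln\rho_i-w)-\beta_i\ln\beta_i,$$
where the minimum over densities of mass $\beta_i$ is attained at a multiple of $e^w\in L^2$. Hence
$$
\mathcal J(u)=\inf_{\rho\in L^2}\Big[\Psi(\rho)+\tfrac12\|u-u^\rho\|_A^2\Big]+O(1).
$$
Take the infimum over $u$ and apply Theorem 2(i), noting that the test densities used there are bounded. ∎

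## 4. Estimates for the flow

From now on $d=2$, $\sigma$ is Lebesgue measure, $M=|\beta|$, and $B_R=B(0,R)$. Unless stated otherwise, constants depend only on $A,\tau,\beta$.

### Local theory

We use the standard theory of mild solutions; see [Na, We] for $n=1$. For nonnegative $L^1$ data there is a unique maximal solution
$$\rho\in C([0,T^*);L^1)\cap C((0,T^*);L^{4/3})$$
of the Duhamel equation with $t^{1/4}\|\rho(t)\|_{4/3}\to0$ as $t\to0$. It has these properties:

- It conserves the masses and is strictly positive for $t>0$.
- It belongs to $C^1((0,T^*);W^{k,p})$ for all $k$ and $1\le p\le\infty$. For $C_c^\infty$ data this holds up to $t=0$.
- If $T^*<\infty$, then $\|\rho(t)\|_2\to\infty$ as $t\to T^*$.

The scalar proofs apply unchanged to (1.1). They use only the linear maximum principle, HLS bounds such as $\|g_1\nabla K*g_2\|_1\le C\|g_1\|_{4/3}\|g_2\|_{4/3}$, and heat kernel bounds such as

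$$
\|\nabla e^{t\Delta}\|_{L^{p_1}\to L^{p_2}}\le Ct^{-1/2-1/p_1+1/p_2}\qquad(p_1\le p_2). \tag{4.1}
$$

The last property holds because the contraction argument gives an existence time bounded below in terms of the $L^{4/3}$ norm of the datum. The stated regularity justifies all integrations by parts below.

### Virial estimates

Put $F_i=\nabla\rho_i-\rho_ib_i$ and $g=\sum_i\tau_i\rho_i$, so that $g\asymp f$. Let $\varphi$ be smooth and bounded, with bounded derivatives. Symmetry of $A$ gives

$$
\mathcal V(\varphi):=\frac d{dt}\int\varphi g=-\sum_i\int F_i\cdot\nabla\varphi=\int f\Delta\varphi-\frac1{4\pi}\sum_{i,j}a_{ij}\iint k_\varphi(x,y)\rho_i(x)\rho_j(y), \tag{4.2}
$$

where
$$k_\varphi(x,y)=\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)}{|x-y|^2}.$$
In particular,

$$
|\mathcal V(\varphi)|\le C\|D^2\varphi\|_\infty. \tag{4.3}
$$

Fix $0\le\phi\in C_c^\infty(B_2)$ with $\phi=|x|^2$ on $B_1$, and put $\phi_R=R^2\phi(\cdot/R)$. For $0<s\le R$,

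$$
\big|\mathcal V(\phi_R)-2\Lambda(m(B_s))\big|\le C\mu(B_{2R}\setminus B_s)+\frac CR\int_{B_s}|x|f. \tag{4.4}
$$

Indeed, $\Delta\phi_R=4$ on $B_s$ and $k_{\phi_R}=2$ on $B_s\times B_s$. These regions contribute exactly $2\Lambda(m(B_s))$. The kernel vanishes when both points lie outside $B_{2R}$, and $|k_{\phi_R}|\le2|x|/R$ when $x\in B_s$ and $y\notin B_{2R}$. All remaining terms have a bounded kernel and a point in $B_{2R}\setminus B_s$.

### Regularity where the mass is small

**Lemma 6.** There is $\varepsilon_0>0$ with the following property. Suppose a solution is smooth on a bounded interval $[t_0,t_1)$ and $\mu(B(z,3))\le\varepsilon_0$ throughout. Then
$$\|\rho_i(t)\|_{L^2(B(z,1))}+\|b_i(t)\|_{L^2(B(z,1))}\le C\qquad\text{on }[t_0,t_1).$$
Here $C$ also depends on upper bounds for $t_1-t_0$ and $\|f(t_0)\|_{L^2(B(z,3))}$.

*Proof.* Take a cutoff $0\le\chi\le1$ in $C_c^\infty(B(z,3))$ with $\chi=1$ on $B(z,2)$. Since $\nabla\cdot b_i=-\sum_ja_{ij}\rho_j$,

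$$
\tau_i\frac d{dt}\int\chi^8\rho_i^2=-2X_i+\int\rho_i^2\big(\Delta\chi^8+b_i\cdot\nabla\chi^8\big)+\sum_ja_{ij}\int\chi^8\rho_i^2\rho_j, \tag{4.5}
$$

where $X_i=\int\chi^8|\nabla\rho_i|^2$. Put
$$v_i=\chi^4\rho_i,\qquad Y_i=\int\chi^6\rho_i^2,\qquad Z_i=\|\nabla v_i\|_2^2.$$
Then $Z_i\le2X_i+CY_i$, and $\|v_i\|_p\le C_pZ_i^{1/2}$ for every $p<\infty$. Minkowski's inequality gives $\|b_i\|_{L^{3/2}(B(z,3))}\le C$. By Hölder's inequality,
$$
Y_i=\int v_i^{3/2}\rho_i^{1/2}\le\beta_i^{1/2}\|v_i\|_3^{3/2}\le CZ_i^{3/4},
$$
$$
\int\chi^7\rho_i^2|b_i|\le\|b_i\|_{L^{3/2}(B(z,3))}\,\beta_i^{1/4}\,\|v_i\|_{21}^{7/4}\le CZ_i^{7/8}.
$$
The Sobolev inequality $\|u\|_2\le C\|\nabla u\|_1$, applied to $u=\chi^4\rho_i^{3/2}$, gives
$$\int\chi^8\rho_i^3\le C\varepsilon_0(X_i+Y_i).$$
Use $\rho_i^2\rho_j\le\rho_i^3+\rho_j^3$ and sum (4.5) over $i$. For small $\varepsilon_0$,
$$
\frac d{dt}\sum_i\tau_i\int\chi^8\rho_i^2\le\sum_i\Big(-\tfrac12Z_i+CZ_i^{3/4}+CZ_i^{7/8}\Big)\le C.
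$$
This bounds each $\rho_i$ in $L^2(B(z,2))$.

To bound $b_i$ on $B(z,1)$, split its source. The part in $B(z,2)$ is controlled by Young's convolution inequality. The remaining part produces a field bounded by $CM$. ∎

### Entropy controls the $L^2$ norm

**Lemma 7.** At any time $t>0$ at which $S\le S_0$, we have $\frac d{dt}\sum_i\tau_i\|\rho_i\|_2^2\le C(S_0)$.

*Proof.* By (4.5) with $\chi\equiv1$, the derivative is at most $\sum_i\big(-2\|\nabla\rho_i\|_2^2+C\int\rho_i^3\big)$. For $L>1$, the Gagliardo–Nirenberg inequality $\|u\|_3^3\le C\|u\|_1\|\nabla u\|_2^2$ gives
$$
\int\rho_i^3\le8\int(\rho_i-L)_+^3+4L^2\beta_i\le\frac{CS_0}{\ln L}\|\nabla\rho_i\|_2^2+4L^2\beta_i.
$$
Choose $L$ large. ∎

### A free energy that needs no moments

Let $G$ be the fundamental solution of $1-\Delta$ on $\mathbb R^2$. Both $G-\frac1{2\pi}\ell$ and $\nabla K-\nabla G$ are bounded. Put $w_i=\sum_ja_{ij}G*\rho_j$. Then $b_i=\nabla w_i+e_i$ with $\|e_i\|_\infty\le C$. Define
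$$
E=\sum_i\int\Big[(1+\rho_i)\ln(1+\rho_i)-\rho_i-\tfrac12\rho_iw_i\Big],\qquad \mathcal D=\sum_i\int\frac{|F_i|^2}{1+\rho_i}.
$$

**Lemma 8.** For $0<t<T^*$,
$$E=S-W+O(1),\qquad E'\le-c\mathcal D+C(1+S).$$

*Proof.* The first statement follows from (2.2), the bound on $G-\frac1{2\pi}\ell$, and $|(1+s)\ln(1+s)-s-s\ln^+s|\le Cs$.

For the second, note that
$$(1+\rho_i)\nabla\big(\ln(1+\rho_i)-w_i\big)=F_i+\rho_ie_i-\nabla w_i.$$
By symmetry of $A$ and Young's inequality,
$$
E'=-\sum_i\frac1{\tau_i}\int\frac{F_i\cdot(F_i+\rho_ie_i-\nabla w_i)}{1+\rho_i}\le-c\mathcal D+C\sum_i\int\big(\rho_i|e_i|^2+|\nabla w_i|^2\big).
$$
Finally, $\|\nabla G*\rho_j\|_2^2\le\int\rho_j\,G*\rho_j\le C(1+S)$ by (2.1). ∎

## 5. Global existence: sufficiency in Theorem 1(a)

Assume $\Lambda\ge0$ on $[0,\beta]$, and suppose $T^*<\infty$. Put $t_0=T^*/2$. In this section constants may depend on the solution.

**Step 1: no species collapses entirely.** Apply (4.3) to a rescaled cutoff that vanishes on $B_{R/2}$ and equals $1$ outside $B_R$. For $t\in[t_0,T^*)$,
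$$
\int_{|x|>R}g(t)\le\int_{|x|>R/2}g(t_0)+CT^*R^{-2}.
$$
For large $R$, Lemma 6 therefore applies on $[t_0,T^*)$ at both points $z_\pm=\pm(R+3,0)$.

For either sign, take $\psi\in C_c^\infty(B(z_\pm,1))$ with $\int\psi^2=1$. Using $(\xi-u)\cdot(\xi-v)\ge-\frac14|u-v|^2$, we find
$$
\begin{aligned}
\tau_i\frac d{dt}\int\psi^2\ln\rho_i&=\int(\psi\nabla\ln\rho_i-2\nabla\psi)\cdot(\psi\nabla\ln\rho_i-\psi b_i)\\
&\ge-\frac14\int|2\nabla\psi-\psi b_i|^2\ge-C.
\end{aligned}
$$
By Jensen's inequality,
$$\int\psi^2\rho_i\ge\exp\int\psi^2\ln\rho_i\ge c>0\qquad\text{on }[t_0,T^*).$$
So each species keeps a fixed positive mass in each ball $B(z_\pm,1)$. Every unit ball misses at least one of these two balls. Hence there is $\theta\in(0,1)$ with
$$
m(B(x,1))\le\theta\beta\qquad\text{for all }x\in\mathbb R^2,\ t\in[t_0,T^*).
$$

**Step 2: coercivity.** For $m\in[0,\theta\beta]$, the hypothesis gives
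$$q(m)=\theta^2q(m/\theta)\le2\theta|m|.$$
Thus (2.7) applies with $\gamma=\theta\beta$ and $r=1$. By Lemma 8,
$$E\ge(1-\sqrt\theta)S-C,\qquad E'\le C(1+S).$$
Gronwall's inequality bounds $E$, and hence $S$, on $[t_0,T^*)$. Lemma 7 then bounds $\|\rho(t)\|_2$, contradicting $T^*<\infty$. ∎

## 6. Universal decay: sufficiency in Theorem 1(b)

Assume $\Lambda>0$ on $[0,\beta]\setminus\{0\}$. Solutions are global by Section 5. Since $\Lambda(m)=2|m|+O(|m|^2)$, compactness gives $\Lambda(m)\ge c_0|m|$ on the box, with $c_0>0$. By (2.7) with $\gamma=\beta$,

$$
E\ge cS-C. \tag{6.1}
$$

All constants in this section are independent of the solution. Put $y=\|f\|_2^2$.

**Lemma 9.** At every positive time, $y\le C(1+\mathcal D)$.

*Proof.* Let $I=\sum_i\int|\nabla\rho_i|^2/(1+\rho_i)$. Expanding $\mathcal D$ and integrating the cross term by parts gives

$$
\mathcal D\ge I-2\sum_{i,j}a_{ij}\int\big(\rho_i-\ln(1+\rho_i)\big)\rho_j\ge I-Cy. \tag{6.2}
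$$

For $\eta\in(0,1)$, let $r$ be the largest number of the form $2^{-j}\sqrt\eta$, $j\ge0$, such that every ball of radius $r$ has $\mu$-mass at most $\eta$. Tile the plane by squares $Q$ of side $r$. The Sobolev and Cauchy–Schwarz inequalities give
$$
\int_Q\rho_i^2\le C\Big(\int_Q|\nabla\rho_i|+\frac1r\int_Q\rho_i\Big)^2\le C\eta\int_Q\frac{|\nabla\rho_i|^2}{1+\rho_i}+\frac{C\mu(Q)^2}{r^2}.
$$
Summing yields $y\le C\eta I+Cr^{-2}$, with $C$ independent of $\eta$. Fix $\eta$ so small that (6.2) implies
$$y\le C(\mathcal D+r^{-2}).$$
If $r=\sqrt\eta$, we are done. Otherwise, after a translation, $\mu(B_{2r})>\eta$.

Let $\delta\in(0,1)$ and $R_k=r(2/\delta)^{k+1}$ for integers $0\le k\le M/\delta$. The annuli $B_{2R_k}\setminus B_{\delta R_k}$ are disjoint, so one of them has mass at most $\delta$. Let $R$ be the corresponding $R_k$. Since $\delta R\ge2r$, (4.4) with $s=\delta R$ gives
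$$\mathcal V(\phi_R)\ge2c_0\eta-C\delta\ge c_0\eta$$
once $\delta$ is fixed small enough.

Now $R\le Cr\le C$. By (4.2) and Cauchy–Schwarz,
$$
c_0\eta\le\mathcal D^{1/2}\Big(\int(n+f)|\nabla\phi_R|^2\Big)^{1/2}\le Cr\,\mathcal D^{1/2}.
$$
Thus $r^{-2}\le C\mathcal D$, which proves the lemma. ∎

Jensen's inequality gives $S\le M\ln(1+y/M)$. Also $|E|\le C(1+S)$ by (2.1), so $E^2\le C(1+y)$. Lemmas 8 and 9 now yield

$$
E'\le-cy+C\le-c'E^2+C'. \tag{6.3}
$$

This differential inequality implies $E(t)\le C(1+1/t)$, whatever the behaviour of $E$ as $t\to0$. By (6.1), $S\le C$ for $t\ge1$.

Integrating the first inequality in (6.3) over $[1,2]$ gives a time in that interval at which $y\le C$. By Lemma 7, $y\le C$ on $[2,4]$.

On this interval $\|b_i\|_6\le C\|f\|_{3/2}\le C$, so $\|\rho_ib_i\|_{3/2}\le C$. Duhamel's formula and (4.1), whose time singularity here has exponent $11/12$, bound $\|\rho_i\|_4$ on $[3,4]$. Then $\|b_i\|_\infty$ and $\|\rho_ib_i\|_4$ are bounded on $[3,4]$. A second application, with exponent $3/4$, gives $\|\rho_i(4)\|_\infty\le C$.

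Apply this bound to the solutions $\lambda^2\rho(\lambda x,\lambda^2t)$, which have the same masses. We obtain $\|\rho_i(t)\|_\infty\le C/t$ for all $t>0$. ∎

## 7. Sharpness: necessity in Theorem 1

Fix $\bar m\in[0,\beta]$, a point $x_*$ with $|x_*|=12$, and $0\le\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$. For $0<\varepsilon<1$, take the datum
$$
\rho_i^0(x)=\bar m_i\,\varepsilon^{-2}\zeta(x/\varepsilon)+(\beta_i-\bar m_i)\,\zeta(x-x_*).
$$
It has masses $\beta$. Below, constants are independent of $\varepsilon$. We consider times $t<T^*$ for which $\varepsilon^2+t$ is below a small fixed constant.

Apply (4.3) to a nonnegative function in $C_c^\infty(B_{11})$ that equals $|x|^2$ on $B_{10}$. This gives

$$
\int_{B_{10}}|x|^2f(t)\le C(\varepsilon^2+t). \tag{7.1}
$$

We also need the mass of each individual species near the origin, which (4.3) does not control. By (7.1), Lemma 6 applies at every $z$ with $|z|=5$. The datum vanishes on $B(z,3)$, so the resulting bounds are independent of $\varepsilon$. Thus $\rho_i$ and $b_i$ are uniformly bounded in $L^2(\{9/2\le|x|\le11/2\})$.

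For a cutoff $\chi\in C_c^\infty(B_{11/2})$ equal to $1$ on $B_{9/2}$, it follows that
$$
\tau_i\frac d{dt}\int\chi\rho_i=\int\rho_i(\Delta\chi+b_i\cdot\nabla\chi)=O(1).
$$
Together with (7.1), this gives

$$
m(B_1)=\bar m+O(\varepsilon^2+t). \tag{7.2}
$$

Let $V(t)=\int\phi\,g(t)\ge0$. Use (4.4) with $s=R=1$, together with (7.1), (7.2) and Cauchy–Schwarz. We obtain

$$
V(0)\le C\varepsilon^2,\qquad V'(t)=2\Lambda(\bar m)+O\big(\sqrt{\varepsilon^2+t}\big). \tag{7.3}
$$

**Part (a).** Suppose $\Lambda(\bar m)<0$. There is $t_1>0$ such that, for all small $\varepsilon$, we have $V'\le\Lambda(\bar m)$ on $[0,\min(t_1,T^*))$. Since $V\ge0$, this forces
$$T^*\le C\varepsilon^2/|\Lambda(\bar m)|$$
for all small $\varepsilon$.

**Part (b).** Suppose all solutions are global and satisfy the universal bound. By (a), $\Lambda\ge0$ on the box. Assume $\Lambda(\bar m)=0$ for some $\bar m\ne0$, and consider the time $t=\varepsilon$. By (7.3),
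$$\int_{B_1}|x|^2f\le C\varepsilon^{3/2}.$$
On the other hand, (7.2) gives $\mu(B_1)\ge|\bar m|/2$. The bound $f\le C/\varepsilon$ gives $\mu(B_{c\sqrt\varepsilon})\le|\bar m|/4$ for a small fixed $c>0$. Hence
$$\int_{B_1}|x|^2f\ge c^2\varepsilon|\bar m|/4.$$
These two estimates are incompatible as $\varepsilon\to0$. This completes the proof of Theorem 1. ∎
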